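\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wop}{\mathcal{WOP}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Law of Large Numbers\\ for Graphon Particle Systems with Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

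\maketitle

\begin{abstract}
\noindent We give a short proof of the law of large numbers of Bayraktar, He and Kim for the empirical and interaction measures of a graphon particle system with common noise. We couple each particle to a limit particle with a random label and round paths to a finite set. The theorem then reduces to a variance bound, the definition of the cut norm, and Gr\"onwall's inequality. The argument applies directly to measurable graphons, and needs neither bounded coefficients nor moments of order above two.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider $n$ diffusions that share a common noise and interact nonlinearly through weighted empirical measures. When the weights converge in cut norm to a graphon $G$, the natural limit is a family of diffusions $X_u$, $u\in[0,1]$, coupled through their conditional laws $\mu_u$ given the common noise.

Without common noise, laws of large numbers were obtained in \cite{BCW} for linear interactions, in \cite{CDP} for nonlinear functions of normalized empirical measures, and in \cite{CT} for unnormalized measures on random graphs. Bayraktar, He and Kim \cite{BHK} added common noise. They proved mean-square convergence of the empirical and interaction measures on path space, in the extension $\Wop_2$ of the Wasserstein metric introduced in \cite{LLLT}.

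The proof in \cite{BHK} starts with a Lipschitz graphon. A Kolmogorov--Chentsov argument gives a continuous version of $u\mapsto\mu_u$, which is needed for Riemann sums over the labels $i/n$ to converge. The joint laws of the empirical and limiting measures are then shown to converge, using Aldous's criterion, a characterization of laws on pairs of measures, and uniform integrability. Two successive approximations extend the result to continuous and then to measurable graphons.

Our proof uses none of these steps. It rests on two observations. First, if the label of the $j$th limit particle is drawn uniformly from $((j-1)/n,j/n]$, then its conditional law is \emph{exactly} the average of $\mu_v$ over that interval. No Riemann sum appears, so no regularity of $G$ or of $v\mapsto\mu_v$ is needed. Second, all the weighted measures built from these particles are dominated in mean by one deterministic law on path space. A single rounding map with finitely many values therefore approximates all of them at once, whatever the weights and whatever $n$. What remains is to compare finitely many masses.

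The result, Theorem \ref{thm:main}, contains all the forms of the law of large numbers in \cite{BHK}, under weaker hypotheses. We do not revisit the separate convergence rate for Lipschitz graphons in \cite[Theorem 3.17]{BHK}.

The individual tools are known, and our contribution is to combine them so that they give this theorem directly. Synchronous coupling is classical \cite{Sznitman}. The use of a uniform label, and the assignment to particle $j$ of a label from the $j$th subinterval, come from the work of Lacker and Soret \cite{LS} on graphon games, in which the state dynamics contain no interaction. Bounding empirical errors through finite partitions goes back to Dudley \cite{Dudley}; see also \cite{BLG,FG}, and \cite[Lemma 4.1]{CDP} and \cite[Lemma 3.15]{BHK} for weighted versions on $\R^d$. He and Yuan \cite{HY} recently combined quantization of paths with synchronous coupling to obtain rates for exchangeable systems with common noise. We need no quantization rate, only the separability of path space.

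\section{Setting}

\subsection{The graphon system and the finite particle system}

Fix $T>0$ and put $I=[0,1]$ and $\Cc^d=C([0,T],\R^d)$. Write $\|x\|_t=\sup_{s\le t}|x(s)|$ and $\|x\|=\|x\|_T$. The time-$t$ marginal of a measure $\mu$ on $\Cc^d$ is denoted by $\mu(t)$.

Let $W$ be an $m$-dimensional Brownian motion. For $u\in I$, let $B_u$ be a $d$-dimensional Brownian motion and let $X_u(0)$ have law $\rho_u$ on $\R^d$. All of these are independent. We collect the drift and the two diffusion coefficients in one matrix $\phi=(\phi_p,\phi_b,\phi_w)$ and put $Z_u(t)=(t,B_u(t),W(t))$, so that
\[
\phi\,dZ_u=\phi_p\,dt+\phi_b\,dB_u+\phi_w\,dW.
\]
By a \emph{graphon} we mean a Borel map $G:I^2\to[0,1]$; symmetry will play no role. The graphon particle system is
\begin{equation}\label{eq:limit}
dX_u(t)=\phi\big(X_u(t),\mu^G_u(t)\big)\,dZ_u(t),\qquad u\in I,
\end{equation}
where $\mu_v=\Lc(X_v\mid W)$ and, for any graphon $H$,
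\[
\mu^H_u=\int_I H_{u,v}\,\mu_v\,dv .
\]
In a solution, $X_u$ is adapted to the augmented filtration of $(X_u(0),B_u,W)$, and $\int_I\E\|X_u\|^2du<\infty$. Moreover, $\mu_v$ is a jointly measurable function of $(v,W)$ that is a version of $\Lc(X_v\mid W)$ for almost every $v$. This defines $\mu^H_u$ for every $u$. Its marginals $\mu_u^H(t)$ are adapted to the augmented filtration of $W$, because future increments of $W$ are independent of the past.

For $A\in[0,1]^{n\times n}$ and a vector $x=(x_1,\dots,x_n)$ of points or of paths, write
\[
A_i[x]=\frac1n\sum_{j=1}^nA_{i,j}\,\delta_{x_j}.
\]
Given $G^n\in[0,1]^{n\times n}$, the finite system $X^n=(X^n_1,\dots,X^n_n)$ is
\begin{equation}\label{eq:finite}
dX^n_i(t)=\phi\big(X^n_i(t),G^n_i[X^n(t)]\big)\,dZ_{i/n}(t),\qquad X^n_i(0)=X_{i/n}(0).
\end{equation}

\subsection{A Wasserstein metric for positive measures}

Let $E$ be $\R^d$ or $\Cc^d$. Let $\Mc_2(E)$ be the set of finite positive measures on $E$ with a finite second moment, and $\Pc_2(E)$ the subset of probability measures, with the quadratic Wasserstein distance $\Wc_2$.

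\begin{defn}[\cite{LLLT}]
For $\mu\in\Mc_2(E)$ of mass $m_\mu>0$, let $\hat\mu$ be the law of $m_\mu\zeta$, where $\zeta$ has law $\mu/m_\mu$. For $\mu=0$, let $\hat\mu=\delta_0$. Set
\[
\Wop_2^2(\mu,\nu)=(m_\mu-m_\nu)^2+\Wc_2^2(\hat\mu,\hat\nu).
\]
\end{defn}

This is a metric, since $\mu\mapsto(m_\mu,\hat\mu)$ is an injection into $\R\times\Pc_2(E)$. It equals $\Wc_2$ on probability measures. Dilating about a point $x_0$ instead of the origin, as \cite{BHK} allows, changes it by a factor of at most $1+\|x_0\|$.

\begin{lem}\label{lem:wop}
Let $\mu,\nu\in\Mc_2(E)$ have mass at most one.
\begin{enumerate}[label=(\roman*)]
\item If $E=\Cc^d$, then $\Wop_2(\mu(t),\nu(t))\le\Wop_2(\mu,\nu)$.
\item If $\mu=f_\#\lambda$ and $\nu=g_\#\lambda$ are images of the same measure $\lambda$, then
\[
\Wop_2^2(\mu,\nu)\le\int\|f-g\|^2\,d\lambda .
\]
\item If $\mu$ and $\nu$ are supported in $\{\|x\|\le R\}$, then
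\[
\Wop_2^2(\mu,\nu)\le(1+5R^2)\,|\mu-\nu|(E).
\]
\end{enumerate}
\end{lem}

Part (iii) adapts the usual bound of $\Wc_2$ by total variation \cite[Theorem 6.15]{Villani}. The lemma is proved in Appendix \ref{sec:proofs}. A special case of (ii) is
\begin{equation}\label{eq:atoms}
\Wop_2^2\big(A_i[x],A_i[y]\big)\le\frac1n\sum_{j=1}^n\|x_j-y_j\|^2 .
\end{equation}

\subsection{Notations and assumptions}

Let $I_i=((i-1)/n,i/n]$. We identify a matrix $A$ with the graphon equal to $A_{i,j}$ on $I_i\times I_j$. The cut norm of a bounded Borel function $F$ on $I^2$ is $\|F\|_\square=\sup_{J,J'}|\int_{J\times J'}F|$, where $J,J'$ range over Borel subsets of $I$. We also write
\[
\bar X^n=(X_{j/n})_{j\le n},\qquad
\mu^n=\frac1n\sum_{j=1}^n\delta_{X^n_j},\qquad
\bar\mu^n=\frac1n\sum_{j=1}^n\delta_{X_{j/n}},\qquad
\bar\mu=\int_I\mu_v\,dv .
\]

\begin{assumption}\label{ass:lip}\leavevmode
\begin{enumerate}[label=(\roman*)]
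\item There is a constant $L$ such that, for $x,y\in\R^d$ and $\mu,\nu\in\Mc_2(\R^d)$ of mass at most one,
\[
|\phi(x,\mu)-\phi(y,\nu)|\le L\big(|x-y|+\Wop_2(\mu,\nu)\big).
\]
\item The map $u\mapsto\rho_u\in\Pc_2(\R^d)$ is Borel, and $\int_I\E|X_u(0)|^2du<\infty$.
\end{enumerate}
\end{assumption}

Under Assumption \ref{ass:lip}, both systems have unique solutions. Appendix \ref{sec:wellposed} gives the fixed-point argument.

\begin{assumption}\label{ass:init}
$\iota_n:=\int_I\Wc_2^2(\rho_{\lceil nu\rceil/n},\rho_u)\,du\to0$ as $n\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:cut}
$\|G^n-G\|_\square\to0$ as $n\to\infty$.
\end{assumption}

\begin{rem}
These hypotheses follow from Assumptions 2.8, 2.11 and 2.13 of \cite{BHK}, respectively. Two points deserve comment.
\begin{enumerate}[label=(\roman*)]
\item Assumption 2.11 of \cite{BHK} says that $u\mapsto\rho_u$ is $\frac12$-H\"older in $\Wc_{2+\eps}$, which gives $\iota_n=O(1/n)$. It is imposed there on both systems and enters the proofs through their Lemma 3.3, although the theorem statements do not repeat it. Some such condition is necessary. Indeed, if $d=1$, $\phi=0$ and $X_u(0)=\mathbf 1_{\mathbb Q}(u)$, then $\mu^n=\delta_1$ and $\bar\mu=\delta_0$.
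\item The Lipschitz bound in \cite{BHK} is written for measures with $\int|x|^2d\mu\le Km_\mu$ for some $K$. It is applied there, with one constant $L$, to empirical measures, for which no deterministic $K$ is available in general. Assumption \ref{ass:lip} (i) is the bound as it is used there. In the linear example of \cite{BHK} the constant does depend on $K$, and Appendix \ref{sec:linear} shows that our proof covers that example too.
\end{enumerate}
\end{rem}

\section{Results}

Assumption \ref{ass:lip} is in force from now on, and $C$ denotes a constant depending only on $L$ and $T$. Proposition \ref{prop:sample} and Theorem \ref{thm:main} are proved in Appendix \ref{sec:proofs}.

\subsection{Preliminaries}

We recall two standard facts about the equation
\begin{equation}\label{eq:frozen}
dY(t)=\phi\big(Y(t),\nu(t)\big)\,dZ(t),\qquad Z(t)=(t,B(t),W(t)).
\end{equation}
Here $(B,W)$ is a Brownian motion, and the \emph{input} $\nu$ is a given random measure on $\Cc^d$ of mass at most one, with adapted marginals and $\E\int\|x\|^2d\nu<\infty$. This is an It\^o equation with Lipschitz random coefficients. If $Y(0)\in L^2$, Picard iteration gives a unique solution, and $\E\|Y\|^2<\infty$.

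\begin{lem}\label{lem:stab}
If $Y,Y'$ solve \eqref{eq:frozen} with the same $Z$, inputs $\nu,\nu'$ and square-integrable initial values, then for $t\le T$,
\[
\E\|Y-Y'\|_t^2\le C\,\E|Y(0)-Y'(0)|^2+C\int_0^t\E\,\Wop_2^2\big(\nu(s),\nu'(s)\big)\,ds .
\]
\end{lem}

\begin{proof}
The Cauchy--Schwarz and Doob inequalities and the It\^o isometry give this bound with the extra term $C\int_0^t\E\|Y-Y'\|_s^2\,ds$. Gr\"onwall's inequality removes that term.
\end{proof}

\begin{lem}\label{lem:label}
Let $(U,\xi)$, $B$ and $W$ be independent, with $U$ uniform on a subinterval of $I$ and $\Lc(\xi\mid U)=\rho_U$. If $Y$ solves \eqref{eq:frozen} with input $\mu^G_U$ and $Y(0)=\xi$, then $\Lc(Y\mid U,W)=\mu_U$.
\end{lem}

\begin{proof}
The label $U$ is known at time zero. For almost every $u$ in the subinterval, conditionally on $U=u$, the triple $(\xi,B,W)$ has the law of $(X_u(0),B_u,W)$, and $Y$ solves \eqref{eq:frozen} with input $\mu^G_u$, a fixed function of $W$. This is the equation solved by $X_u$. Uniqueness in law for Lipschitz equations gives $\Lc(Y,W\mid U=u)=\Lc(X_u,W)$.
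\end{proof}

\subsection{Convergence within the graphon system}

The next proposition is the core of the proof. Its random variables may depend on $n$.

\begin{prop}\label{prop:sample}
For each $n$, let $Y=(Y_1,\dots,Y_n)$ be paths that are conditionally independent given $W$, with
\begin{equation}\label{eq:strat}
\Lc(Y_j\mid W)=n\int_{I_j}\mu_v\,dv ,
\end{equation}
and let each $V_i$ be uniform on $I_i$ and independent of $W$. If matrices $A^n\in[0,1]^{n\times n}$ and graphons $H^n$ satisfy $\|A^n-H^n\|_\square\to0$, then
\[
\frac1n\sum_{i=1}^n\E\,\Wop_2^2\big(A^n_i[Y],\mu^{H^n}_{V_i}\big)\longrightarrow0 .
\]
\end{prop}

No independence between the $V_i$ and $Y$ is assumed. This matters because we will take $V_i$ to be the label of $Y_i$.

\subsection{Convergence of the finite particle systems}

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{ass:lip}, \ref{ass:init} and \ref{ass:cut} hold. Then, as $n\to\infty$,
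\begin{align}
\E\,\Wc_2^2(\mu^n,\bar\mu)&\longrightarrow0,\label{eq:c1}\\
\int_I\E\,\Wop_2^2\big(G^n_{\lceil nu\rceil}[X^n],\mu^G_u\big)\,du&\longrightarrow0.\label{eq:c2}
\end{align}
If, in addition, $u\mapsto G_{u,v}$ is continuous for each $v$, then
\begin{align}
\frac1n\sum_{i=1}^n\E\,\Wop_2^2\big(G^n_i[X^n],\mu^G_{i/n}\big)&\longrightarrow0,\label{eq:c3}\\
\frac1n\sum_{i=1}^n\E\|X^n_i-X_{i/n}\|^2&\longrightarrow0,\label{eq:c4}\\
\frac1n\sum_{i=1}^n\E\,\Wop_2^2\big(G^n_i[\bar X^n],\mu^G_{i/n}\big)&\longrightarrow0,\label{eq:c5}\\
\E\,\Wc_2^2(\bar\mu^n,\bar\mu)&\longrightarrow0.\label{eq:c6}
\end{align}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The limit \eqref{eq:c1} is Theorem 3.14 of \cite{BHK}. The limits \eqref{eq:c3}, \eqref{eq:c5} and \eqref{eq:c6} are their Theorems 3.12, 3.10 and 3.8, and \eqref{eq:c1} together with \eqref{eq:c4} is their Proposition 3.13. Both alternatives in their Assumption 2.10 imply our continuity condition, so their Propositions 3.7 and 3.9 are included as well.
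\item The limit \eqref{eq:c2} extends the convergence of the interaction measures to measurable graphons.
\item The limit \eqref{eq:c6} does not involve $G^n$, and Assumption \ref{ass:cut} is no restriction for it. One may take for $G^n$ the averages of $G$ over the squares $I_i\times I_j$, which converge to $G$ in $L^1$.
\end{enumerate}
\end{rem}

\appendix

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:wop}]
Let $a=m_\mu$ and $b=m_\nu$. We may assume $a\ge b$ and $a>0$. For (i), evaluate a coupling of $\hat\mu$ and $\hat\nu$ at time $t$. For (ii), the masses agree, and the image of $\lambda/a$ under $(af,ag)$ is a coupling of $\hat\mu$ and $\hat\nu$ with cost $a\int\|f-g\|^2d\lambda$.

For (iii), put $\theta=|\mu-\nu|(E)$, so that $(a-b)^2\le a-b\le\theta$. If $b=0$, the squared distance is at most $a^2(1+R^2)\le\theta(1+R^2)$. Otherwise, $\mu/a$ and $\nu/b$ both dominate $(\mu\wedge\nu)/a$, whose mass is at least $1-\theta/a$. They therefore have a coupling $(\zeta,\zeta')$ with $\P(\zeta\ne\zeta')\le\theta/a$, and
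\[
\E\|a\zeta-b\zeta'\|^2\le(a-b)^2R^2+(2aR)^2\,\theta/a\le5R^2\theta. \qedhere
\]
\end{proof}

\medskip

\begin{proof}[Proof of Proposition \ref{prop:sample}]
Write $\alpha_i=A^n_i[Y]$, $\beta_i=\mu^{H^n}_{V_i}$ and $F=A^n-H^n$.

\smallskip
\noindent\textbf{Part 1: The mass of one set.}
Let $S\subset\Cc^d$ be Borel. By \eqref{eq:strat} and since $V_i\in I_i$,
\[
\alpha_i(S)-\beta_i(S)
=\frac1n\sum_{j=1}^nA^n_{i,j}\big(\mathbf 1_S(Y_j)-\P(Y_j\in S\mid W)\big)
+\int_IF_{V_i,v}\,\mu_v(S)\,dv .
\]
Given $W$, the summands are independent, centered and bounded by one. Hence the first term has $L^2$ norm at most $n^{-1/2}$.

For the second term, every Borel $f:I\to[0,1]$ satisfies
\[
\int_I\Big|\int_IF_{u,v}f(v)\,dv\Big|\,du\le2\|F\|_\square .
\]
To see this, split the outer integral according to the sign of the inner one and write $f=\int_0^1\mathbf 1_{\{f>s\}}ds$ (compare \cite[Lemma 8.11]{Lovasz}). Apply the bound to $f(v)=\mu_v(S)$ for each value of $W$. Since $V_i$ is uniform on $I_i$ and independent of $W$, we get
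\begin{equation}\label{eq:cell}
\frac1n\sum_{i=1}^n\E|\alpha_i(S)-\beta_i(S)|\le n^{-1/2}+2\|A^n-H^n\|_\square=:\gamma_n .
\end{equation}

\smallskip
\noindent\textbf{Part 2: Rounding.}
The probability measure $\Lambda=\E\bar\mu$ on $\Cc^d$ does not depend on $n$ and has a finite second moment. Let $z_1=0,z_2,\dots$ be dense in $\Cc^d$. Let $q_k(x)$ be the point nearest to $x$ among $z_1,\dots,z_k$, with ties broken by the index. Then $\|x-q_k(x)\|$ is at most $\|x\|$ and tends to zero. By dominated convergence,
\[
\eta_k:=\int\|x-q_k(x)\|^2\,\Lambda(dx)\longrightarrow0\qquad\text{as }k\to\infty .
\]
Let $\alpha_i'$ and $\beta_i'$ be the images of $\alpha_i$ and $\beta_i$ under $q_k$. We have $\alpha_i\le\frac1n\sum_j\delta_{Y_j}$ and $\beta_i\le\bar\mu$, and both upper bounds have mean $\Lambda$. Lemma \ref{lem:wop} (ii) thus gives
\[
\E\,\Wop_2^2(\alpha_i,\alpha_i')\le\eta_k,\qquad \E\,\Wop_2^2(\beta_i,\beta_i')\le\eta_k .
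\]
Put $R_k=\max_{l\le k}\|z_l\|$. By Lemma \ref{lem:wop} (iii),
\[
\Wop_2^2(\alpha_i',\beta_i')\le(1+5R_k^2)\sum_S|\alpha_i(S)-\beta_i(S)|,
\]
where $S$ runs over the at most $k$ level sets of $q_k$. The triangle inequality and \eqref{eq:cell} now yield
\[
\frac1n\sum_{i=1}^n\E\,\Wop_2^2(\alpha_i,\beta_i)\le6\eta_k+3k(1+5R_k^2)\,\gamma_n .
\]
Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Part 1: Coupling.}
For $u\in I_j$, let $\pi_u$ be a $\Wc_2$-optimal coupling of $\rho_{j/n}$ and $\rho_u$. When the marginals depend measurably on a parameter, optimal couplings can be chosen to do so too \cite[Corollary 5.22]{Villani}. Enlarge the probability space with pairs $(U_j,\xi_j)$ such that $(U_j,X_{j/n}(0),\xi_j)$ has law
\[
n\mathbf 1_{I_j}(u)\,du\;\pi_u(dx,d\xi).
\]
We do this by drawing each pair separately from its conditional law given $X_{j/n}(0)$. The $n$ triples are then independent of each other and of the Brownian motions. We include them in the filtration at time zero. Let
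\[
dY_j(t)=\phi\big(Y_j(t),\mu^G_{U_j}(t)\big)\,dZ_{j/n}(t),\qquad Y_j(0)=\xi_j .
\]
Each $Y_j$ is a function of $(U_j,\xi_j,B_{j/n},W)$, so the $Y_j$ are conditionally independent given $W$. They satisfy \eqref{eq:strat} by Lemma \ref{lem:label}. By construction, $\frac1n\sum_j\E|X^n_j(0)-Y_j(0)|^2=\iota_n$.

\smallskip
\noindent\textbf{Part 2: Estimation.}
Put
\[
e_n(t)=\frac1n\sum_{i=1}^n\E\|X^n_i-Y_i\|_t^2,\qquad
r_n=\frac1n\sum_{i=1}^n\E\,\Wop_2^2\big(G^n_i[Y],\mu^G_{U_i}\big).
\]
Proposition \ref{prop:sample}, with $A^n=G^n$, $H^n=G$ and $V_i=U_i$, gives $r_n\to0$. By \eqref{eq:atoms} and Lemma \ref{lem:wop} (i),
\[
\Wop_2^2\big(G^n_i[X^n(s)],\mu^G_{U_i}(s)\big)
\le\frac2n\sum_{j=1}^n\|X^n_j-Y_j\|_s^2+2\,\Wop_2^2\big(G^n_i[Y],\mu^G_{U_i}\big).
\]
Applying Lemma \ref{lem:stab} to $X^n_i$ and $Y_i$ and averaging over $i$, we obtain
\[
e_n(t)\le C\iota_n+C\int_0^t\big(e_n(s)+r_n\big)\,ds .
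\]
By Gr\"onwall's inequality, $e_n(T)\le C(\iota_n+r_n)\to0$. In view of \eqref{eq:atoms}, we may therefore replace $Y$ by $X^n$ in the conclusion of Proposition \ref{prop:sample}. That is, for all $A^n$, $H^n$ and $V_i$ as in that proposition,
\begin{equation}\label{eq:master}
\frac1n\sum_{i=1}^n\E\,\Wop_2^2\big(A^n_i[X^n],\mu^{H^n}_{V_i}\big)\longrightarrow0 .
\end{equation}

\smallskip
\noindent\textbf{Part 3: Choice of the weights.}
In \eqref{eq:master}, take the $V_i$ independent of everything else. The choice $A^n=H^n=1$ gives \eqref{eq:c1}, and the choice $A^n=G^n$, $H^n=G$ gives \eqref{eq:c2}.

Now let $G$ be continuous in $u$, and take $A^n=G^n$ and $H^n_{u,v}=G_{\lceil nu\rceil/n,v}$. Then $H^n\to G$ pointwise, hence in $L^1$, so $\|G^n-H^n\|_\square\to0$. Since $\mu^{H^n}_{V_i}=\mu^G_{i/n}$, \eqref{eq:master} becomes \eqref{eq:c3}.

The processes $X^n_i$ and $X_{i/n}$ have the same initial value and the same noise. By Lemmas \ref{lem:stab} and \ref{lem:wop} (i), the quantity in \eqref{eq:c4} is at most $CT$ times the quantity in \eqref{eq:c3}, which proves \eqref{eq:c4}. Finally, \eqref{eq:atoms} and \eqref{eq:c4} allow us to replace $X^n$ by $\bar X^n$ in \eqref{eq:c3} and \eqref{eq:c1}. This gives \eqref{eq:c5} and \eqref{eq:c6}.
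\end{proof}

\section{Well-posedness}\label{sec:wellposed}

By \eqref{eq:atoms}, the finite system \eqref{eq:finite} is an It\^o equation on $(\R^d)^n$ with Lipschitz coefficients. It therefore has a unique solution, which is square integrable.

For \eqref{eq:limit} we use the label-state formulation of \cite{LS}. Take $(U,\xi,B,W)$ as in Lemma \ref{lem:label}, with $U$ uniform on $I$. Let $\Sc$ be the Banach space of continuous processes $Y$ adapted to the augmented filtration of these variables, with $\E\|Y\|^2<\infty$. For $Y\in\Sc$, a regular conditional law of $(U,Y)$ given $W$ defines, for all $u$ at once, the measures
\[
\nu^Y_u(S)=\E\big[G_{u,U}\mathbf 1_S(Y)\mid W\big].
\]
The marginals $\nu^Y_u(t)$ are adapted to the augmented filtration of $W$, and they are continuous in $t$ by Lemma \ref{lem:wop} (ii). Apply that lemma also to the conditional law of $(U,Y,Y')$ given $W$, weighted by $G_{u,U}$. It gives
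\[
\sup_{u\in I}\Wop_2^2\big(\nu^Y_u(t),\nu^{Y'}_u(t)\big)\le\E\big[\|Y-Y'\|_t^2\mid W\big].
\]
Hence the map $\Psi(Y)=\xi+\int_0^\cdot\phi(Y(s),\nu^Y_U(s))\,dZ(s)$ satisfies
\[
\E\|\Psi(Y)-\Psi(Y')\|_t^2\le C\int_0^t\E\|Y-Y'\|_s^2\,ds .
\]
The integrand defining $\Psi(0)$ is bounded, so $\Psi$ maps $\Sc$ into itself. Some power of $\Psi$ is a contraction, and $\Psi$ has a unique fixed point $Y$.

For each $u$, let $X_u$ solve \eqref{eq:frozen} with input $\nu^Y_u$, noise $Z_u$ and initial value $X_u(0)$. Conditioning on $U$ as in the proof of Lemma \ref{lem:label} gives $\Lc(Y,W\mid U=u)=\Lc(X_u,W)$ for almost every $u$. Thus the jointly measurable kernel $\mu_u:=\Lc(Y\mid U=u,W)$ is a version of $\Lc(X_u\mid W)$ for almost every $u$, and $\int_I\E\|X_u\|^2du=\E\|Y\|^2<\infty$. Since $U$ is uniform and independent of $W$, we have $\nu^Y_u=\mu^G_u$ for all $u$. So $(X_u)_{u\in I}$ solves \eqref{eq:limit}.

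Conversely, given any solution of \eqref{eq:limit}, the process $Y$ of Lemma \ref{lem:label} satisfies $\nu^Y_u=\mu^G_u$ for all $u$. It is therefore the fixed point of $\Psi$. This determines every $\mu^G_u$, and hence every $X_u$.

\section{Linear interactions}\label{sec:linear}

Let $\phi(x,\mu)=\int\psi(x,y)\,\mu(dy)$ with $\psi$ bounded and Lipschitz, as in \cite[Appendix C]{BHK}. On measures of mass at most one, $\phi$ is Lipschitz in $x$. It is also Lipschitz in $\mu$ for the bounded Lipschitz distance used in \cite{CT},
\[
d_{\mathrm{BL}}(\mu,\nu)=\sup\Big\{\int h\,d(\mu-\nu):\ |h|\le1,\ \operatorname{Lip}(h)\le1\Big\}.
\]
This distance does not increase when we pass to time marginals. For masses at most one it satisfies
\[
d_{\mathrm{BL}}^2(f_\#\lambda,g_\#\lambda)\le\int\|f-g\|^2d\lambda,\qquad
d_{\mathrm{BL}}^2(\mu,\nu)\le2\,|\mu-\nu|(E).
\]
Hence the metric $D=\Wop_2+d_{\mathrm{BL}}$ satisfies Lemma \ref{lem:wop}, with the constant $4$ in (ii) and $6+10R^2$ in (iii). Our proofs use only that lemma and the triangle inequality, and the values of the constants do not matter. They therefore apply with $D$ in place of $\Wop_2$, both in Assumption \ref{ass:lip} (i) and in the conclusions. Since $\Wop_2\le D$, Theorem \ref{thm:main} holds for linear interactions as well.

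\end{document}
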